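\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Density of rational zeta functions]{Density of rational zeta functions among tame diffeomorphisms}
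\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C30, 37C20; Secondary 37C25, 37D30.}
\keywords{Artin--Mazur zeta function, periodic orbits, fixed point index, homoclinic class, robust transitivity}

\begin{abstract}
We show that diffeomorphisms with rational Artin--Mazur zeta function are $C^1$-dense in every open set whose generic element has finitely many chain recurrence classes. In particular, they are dense among the robustly transitive diffeomorphisms of any closed manifold. The main ingredient is a realization theorem: near a weakly hyperbolic homoclinic loop, the numbers of periodic orbits can be prescribed freely above a fixed exponential threshold, for all large periods in an arithmetic progression at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a closed manifold $M$, each iterate of which has finitely many fixed points. Its zeta function is the formal series
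\[
\zeta_f(t)=\exp\sum_{n\ge1}\#\Fix(f^n)\,\frac{t^n}{n}.
\]
When $\zeta_f$ is rational, its finitely many zeros and poles determine the number of periodic orbits of every period. Throughout the paper, the statement that $\zeta_f$ is rational includes the finiteness of all the sets $\Fix(f^n)$.

This function was introduced by Artin and Mazur \cite{AM}. They proved that, for a dense set of maps, the number of isolated periodic points grows at most exponentially. Kaloshin \cite{Ka1} later obtained such a dense set with all periodic points hyperbolic. Smale \cite{Sm} asked whether $\zeta_f$ is rational for a generic $f$. Rationality was established for Axiom A diffeomorphisms by Guckenheimer \cite{Gu}, under the no-cycle condition, and by Manning \cite{Ma} in general.

Outside the hyperbolic setting, the known results point the other way. Simon \cite{Si} answered Smale's question in the negative. Kaloshin \cite{Ka2} showed that, generically in Newhouse domains, the series $\zeta_f$ has zero radius of convergence. Bonatti, D\'iaz and Fisher \cite{BDF} proved the same for $C^1$-generic diffeomorphisms with a homoclinic class containing saddles of different indices (cf.\ also \cite{AST,Be} for higher regularity).

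These theorems concern residual sets. They leave open the form of Smale's question that matches the theorem of Artin and Mazur.

\begin{problem}\label{prob}
Are the diffeomorphisms with rational zeta function dense in $\Diff^1(M)$?
\end{problem}

In this paper we give a positive answer for \emph{tame} dynamics, that is, in every open set whose generic element has finitely many chain recurrence classes (Theorem \ref{main}). This covers all robustly transitive diffeomorphisms, in every dimension. Among them are the non-hyperbolic examples of Shub, Ma\~n\'e, Bonatti--D\'iaz and Bonatti--Viana (see \cite{BDV}). As far as we know, density of rational zeta functions had not been established in any open set of non-hyperbolic diffeomorphisms. We do not solve Problem \ref{prob} in the remaining, wild, case, and we claim nothing for the $C^r$ topologies with $r\ge2$.

Our second result is a realization theorem, which does not require tameness (Theorem \ref{real}). It prescribes the number of orbits of every large period in certain arithmetic progressions, subject only to a lower bound $K^n$. It is essential that this bound is exponential, since no faster growth is compatible with rationality. For tame diffeomorphisms we then show that the orbits of all the other periods are counted by fixed point indices.

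Several of our tools come from earlier work. The replacement of a diffeomorphism by a polynomial map with a normally contracted invariant manifold is taken from \cite{Ka1}. The splitting of a degenerate orbit into many orbits is the mechanism of \cite{Ka2,BDF}. Periodic data are prescribed one period at a time, on disjoint sets, in the realization theorems of \cite{BaBo,Wi,GT}. Counting periodic points by indices on an orientation cover is classical in the hyperbolic case (cf.\ \cite{Sm,Gu}).

\section{Zeta functions and Dold's coefficients}

The word \emph{period} always means minimal period, and $o_n(f)$ denotes the number of periodic orbits of $f$ of period $n$.

\begin{definition}
The \emph{Dold coefficients} of a sequence of integers $(c_n)_n$ are the numbers $a_n=\frac1n\sum_{d\mid n}\mu(n/d)\,c_d$, where $\mu$ is the M\"obius function. Equivalently,
\begin{equation}\label{euler}
\exp\sum_{n\ge1}c_n\frac{t^n}{n}=\prod_{n\ge1}(1-t^n)^{-a_n}.
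\end{equation}
We call a sequence of integers $(a_n)_n$ \emph{rational} if the product in \eqref{euler} is a rational function.
\end{definition}

The Dold coefficients of $(\#\Fix(f^n))_n$ are the numbers $o_n(f)$. Hence $\zeta_f$ is rational if and only if $(o_n(f))_n$ is rational. Rational sequences grow at most exponentially. They form an additive group, which contains all integer sequences with finite support.

For integers $\kappa\ge1$ and $E\ge2$, let $(e_n^{\kappa,E})_n$ be the rational sequence corresponding to $1/(1-(Et)^\kappa)$. It counts the primitive cyclic words of length $n/\kappa$ in $E^\kappa$ letters. Thus it is non-negative, and
\begin{equation}\label{necklace}
e_n^{\kappa,E}=0\ \text{ if }\kappa\nmid n,\qquad e_n^{\kappa,E}\sim \kappa E^n/n\ \text{ as }n\to\infty,\ \kappa\mid n.
\end{equation}

\begin{theorem}[\cite{Do,Mr}]\label{index}
Let $H$ be a compact isolated invariant set of a continuous map $f$ from an open subset of a manifold into that manifold. Then the Dold coefficients of the sequence of fixed point indices $(\ind(f^n,H))_n$ are integers and form a rational sequence.
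\end{theorem}

\section{Numbers of periodic orbits near weak loops}

We use the standard properties of hyperbolic sets and dominated splittings, in particular their persistence under perturbation (see \cite{BDV}).

Let $P$ be a hyperbolic periodic orbit of period $q$ of a diffeomorphism, or an embedding, $h$. Let $\Gamma$ be the orbit of a transverse homoclinic point $z\notin P$. There are $p\in P$ and $\ell\in\Z/q\Z$ such that $h^t(z)$ is asymptotic to $h^t(p)$ as $t\to-\infty$ and to $h^{t-\ell}(p)$ as $t\to+\infty$. We call $\ell$ the \emph{length} of $\Gamma$.

\begin{definition}
The set $P\cup\Gamma$ is a \emph{$\delta$-weak loop of step $\kappa$} if:
\begin{enumerate}
\item it has a dominated splitting $E^{ss}\oplus E^c\oplus E^u$, where $E^{ss}\oplus E^c$ is the stable bundle, $\dim E^c=1$, and $E^{ss}$ may be zero;
\item the eigenvalue of $Dh^q$ along $E^c$ at $P$ equals $\sigma^{-q}$, where $1<\sigma<1+\delta$;
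\item $\gcd(q,2\ell)$ divides $\kappa$.
\end{enumerate}
\end{definition}

Such a loop persists under $C^1$-small perturbations. The aim of this section is to prove the following theorem.

\begin{theorem}\label{real}
Let $\kappa_1,\dots,\kappa_s$ be positive integers. Suppose that, for every $\delta>0$, the diffeomorphism $f\in\Diff^1(M)$ is a limit of diffeomorphisms having disjoint $\delta$-weak loops of steps $\kappa_1,\dots,\kappa_s$. Then for every neighborhood $\cU$ of $f$ there are integers $K$ and $n_0$ with the following property.

For any integers $b_n\ge K^n$ there is $g\in\cU$ such that all the sets $\Fix(g^n)$ are finite and $o_n(g)=b_n$ for every $n\ge n_0$ divisible by some $\kappa_i$.
\end{theorem}

Subsections \ref{s:ext}--\ref{s:add} contain the ingredients of the construction, and Subsection \ref{s:real} assembles them.

\subsection{Extension to Euclidean space}\label{s:ext}
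Embed $M$ in $\R^N$ with $N>2\dim M+1$. The normal bundle $\nu$ and its pullback $f^*\nu$ are stably isomorphic, hence isomorphic. Let $V$ be a closed tubular neighborhood of $M$, with projection $\pi\colon V\to M$. A $C^1$ bundle automorphism over $f$, multiplied by a small constant, gives an embedding $\bar f\colon V\to\operatorname{int}V$. It extends $f$ and contracts $V$ onto the normally hyperbolic manifold $M$.

By the persistence theorem \cite[Theorem 4.1]{HPS}, there are $\varepsilon>0$ and $L\ge2$ such that every $F$ in the $4\varepsilon$-ball $\cW$ around $\bar f$ in $C^1(V,\R^N)$ has two properties:
\begin{itemize}
\item $F$ is an $L$-bi-Lipschitz embedding of $V$ into $\operatorname{int}V$;
\item $\bigcap_nF^n(V)$ is a $C^1$ manifold, on which $F$ is conjugate by $\pi$ to an element of $\cU$.
\end{itemize}
All periodic points of $F$ lie on this manifold. It is therefore enough to find $F\in\cW$ with the required numbers of periodic orbits.

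If $h$ is close to $f$, then $\bar h=\bar f+(h-f)\circ\pi$ is close to $\bar f$ and extends $h$. A weak loop of $h$ is also a weak loop of $\bar h$, the normal directions being added to $E^{ss}$.

\subsection{Polynomial pieces}
Let $\cP_D$ be the set of polynomial self-maps of $\R^N$ of the form
\[
x\mapsto c\,(x_1^D,\dots,x_N^D)+\text{terms of degree}<D,\qquad c\ne0 .
\]
We say that a map \emph{has $B$ pieces} if there are $B$ elements of $\cP_D$ such that at each point it agrees with one of them.

\begin{lemma}\label{bezout}
For $D\ge2$, a composition of $n$ elements of $\cP_D$ has at most $D^{Nn}$ fixed points.
\end{lemma}

\begin{proof}
The composition belongs to $\cP_{D^n}$. Its fixed point equations have no complex solution at infinity, so they have finitely many solutions. B\'ezout's theorem gives the bound.
\end{proof}

\subsection{An almost neutral orbit of every large period}

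\begin{lemma}\label{base}
There are $D\ge8$ and a map $F_0$ with $\|F_0-\bar f\|_{C^1}<2\varepsilon$, with Lipschitz derivative and finitely many pieces, such that the following holds. For every large $n$ divisible by some $\kappa_i$, the map $F_0$ has an orbit $O_n$ of period $n$, and:
\begin{enumerate}
\item $DF_0^n$ has at $O_n$ a simple eigenvalue $\lambda_n>0$ and no other eigenvalue of the same modulus;
\item $\lambda_n^{1/n}\to1$;
\item $O_n$ is disjoint from the closure of $\bigcup_{j\ne n}O_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A polynomial map.} Fix $\delta$ with $3L\delta<\varepsilon$. Take $h$ with the $\delta$-weak loops in the hypothesis and with $\|\bar h-\bar f\|_{C^1}<\varepsilon$. After a $C^1$-small change, $\bar h$ is smooth and is affine near each periodic point of the loops.

Approximate it in $C^3$ by a polynomial map, and add $c(x_1^D,\dots,x_N^D)$ with $D$ large and $c$ very small. Then restore the $3$-jets at those periodic points by Hermite interpolation, which uses a degree independent of $D$. We obtain $F\in\cP_D$, with $\|F-\bar f\|_{C^1}<\varepsilon$, which still has the weak loops and satisfies
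\begin{equation}\label{jet}
F(x)=F(p)+DF(p)(x-p)+O(|x-p|^4)
\end{equation}
at each of their periodic points $p$. We describe the next steps for one loop $P\cup\Gamma$, and carry them out for all the loops.

\emph{Making $P$ neutral.} Let $0<\eta<\delta$ be small in relation to the domination on $P\cup\Gamma$. Since $\int_0^1dt/t=\infty$, there is a non-increasing $C^1$ function $\chi\colon[0,\infty)\to[1,\sigma]$, made of finitely many quadratic pieces, such that
\[
\chi(0)=\sigma,\quad \chi'(0)<0,\quad \chi=1\text{ on }[1,\infty),\quad |t\chi'(t)|\le\eta .
\]
For a small $r>0$ put
\[
F_0(x)=F(x)+\sum_{p\in P}\bigl(\chi(|x-p|^2/r^2)-1\bigr)\,DF(p)(x-p).
\]
This map has finitely many pieces and Lipschitz derivative. We have $\|F_0-F\|_{C^1}\le L(\delta+2\eta)<\varepsilon$ and $\|F_0-F\|_{C^0}=O(r)$. Near $p$,
\begin{equation}\label{scalar}
DF_0(x)=\chi(|x-p|^2/r^2)\,DF(x)+O(\eta+r).
\end{equation}

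We claim that $P$ is the maximal $F_0$-invariant subset of a closed neighborhood $W$ that does not depend on $r$. On the stable bundle of $P$ the iterates of $\sigma DF$ are bounded. We can therefore choose norms along $P$ for which $\sigma DF$ does not expand stable vectors, and $DF$ expands unstable vectors by a factor of at least $\Lambda>1$. For $x$ near $p$, write $x-p=x^s+x^u$ and put $\Phi(x)=\|x^u\|-\|x^s\|$.

There is $c_1>0$ with $1-\chi(t)/\sigma\ge c_1\min(t,1)$. By \eqref{jet},
\begin{align*}
\Phi(F_0x)-\Phi(x)&\ge(\Lambda-1)\|x^u\|+(1-\chi/\sigma)\|x^s\|-C|x-p|^4\\
&\ge c_2|x-p|^3-C|x-p|^4,
\end{align*}
with positive constants independent of $r\le1$. So $\Phi$ increases strictly on $W\setminus P$ for a suitable $W$. A full orbit in $W$ has both of its limit sets in $P$, where $\Phi=0$. It must therefore equal $P$, which proves the claim. We take $W$ so small that $\Gamma\not\subset W$.

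\emph{The orbits $O_n$.} Every multiple $n$ of $\gcd(q,2\ell)$ is congruent modulo $q$ to $j\ell$ for some $j\in\{2,4,\dots,2q\}$. For large $n$, the shadowing lemma gives an $F$-orbit $(x_t)_{t\in\Z/n\Z}$ close to $P\cup\Gamma$ of the following kind. It follows $\Gamma$ exactly $j$ times, within a time window of bounded length. For the rest of the time it stays in a fixed compact subset of $\operatorname{int}W$.

By hyperbolicity, the operators $(v_t)\mapsto(v_{t+1}-DF(x_t)v_t)$ have inverses that are uniformly bounded in the supremum norm. The sequence $(x_t+v_t)$ is an $F_0$-orbit exactly when
\[
v_{t+1}-DF(x_t)v_t=F_0(x_t+v_t)-F(x_t)-DF(x_t)v_t .
\]
The right-hand side is $O(r+|v_t|^2)$. Brouwer's theorem thus gives a solution of size $O(r)$, uniformly in $n$. Fix $r$ small and call the resulting orbit $O_n$. It leaves $W$, but only during a bounded time window, so for large $n$ its period is $n$.

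By \eqref{scalar}, the derivatives of $F_0$ along $O_n$ are, up to positive scalars, uniformly close to those of $F$ along $(x_t)$. Hence $O_n$ has a uniformly dominated splitting close to $E^{ss}\oplus E^c\oplus E^u$. Let $\lambda_n$ be the eigenvalue on the middle line. The turns around $P$ preserve the orientation of this line, and the $j$ passages along $\Gamma$ all contribute the same sign. As $j$ is even, we get (1).

Since $P$ is maximal in $W$, the orbit $O_n$ spends a bounded time outside any given neighborhood of $P$. At points of $O_n$ very close to $P$, the middle line is close to $E^c|_P$. On $E^c|_P$ the map $DF_0^q=\sigma^qDF^q$ is the identity. This proves (2).

Finally, a limit of points of $O_n$, as $n\to\infty$, has its orbit in $W$ outside a bounded time window. If it is periodic, it belongs to $P$. This proves (3). When $n$ is divisible by several of the $\kappa_i$, we keep just one orbit $O_n$.
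\end{proof}

\subsection{Counting itineraries}
The final map will have infinitely many pieces. The next lemma keeps under control the number of ways in which an orbit can run through them.

Let $(Z_j)$ be disjoint non-empty subsets of $V$, indexed by a set of positive integers. Suppose that each $Z_j$ is cut into finitely many \emph{cells} by a grid of congruent half-open cubes, whose size may depend on $j$. The \emph{itinerary} of length $n$ of a point $x$ under $F$ records, for each $0\le t<n$, the cell containing $F^t(x)$, or a blank if there is none.

\begin{lemma}\label{itin}
Let $F\in\cW$, and let $T_j$ be at least the number of cells in $\bigcup_{i\le j}Z_i$. Suppose that
\[
F^t(Z_i)\cap Z_j=\emptyset\qquad\text{for } i\ne j,\ 0<t<T_j .
\]
Then there are at most $A^n$ itineraries of length $n$ with a prescribed first cell, where $A$ depends only on $N$ and $L$.
\end{lemma}

\begin{proof}
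There are $2^n$ choices for the set of non-blank times. Consider two consecutive such times, at distance $t$, and suppose that the cell at the first of them is known and lies in $Z_i$.

If the next cell also lies in $Z_i$, the Lipschitz bound leaves at most $(\sqrt N L^t+2)^N$ possibilities for it. Otherwise it lies in some $Z_j$ with $T_j\le t$, and there are at most $t$ such cells altogether. In total there are at most $a^t$ possibilities, where $a=2(\sqrt NL+2)^N$. The gaps $t$ add up to less than $n$, so we may take $A=2a$.
\end{proof}

\subsection{Adding orbits of one period}\label{s:add}
Put $\omega(t)=\max(0,1-t)^2$, and let $B(p,R)$ denote the closed ball of radius $R$ about $p$.

\begin{lemma}\label{add}
Let $p$ be a point of period $n$ of $G\in\cW$ that is isolated in $\Fix(G^n)$. Suppose that $DG$ is Lipschitz on a neighborhood $Z$ of its orbit. Suppose also that $DG^n(p)$ has the simple eigenvalue $1$ and no other eigenvalue of modulus $1$.

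Given an integer $J\ge1$ and $\gamma>0$, there are unit vectors $e,v$, a number $\rho>0$, and a $C^1$ function $\psi$ made of finitely many cubic pieces, such that the following holds for all small $R$. The map
\[
\Psi(x)=R\,\psi\bigl(\langle x-p,e\rangle/R\bigr)\,\omega\bigl(|x-p|^2/R^2\bigr)\,v
\]
satisfies $\Psi(p)=0$ and $\|\Psi\|_{C^1}<\gamma$. Moreover, for every $\widetilde G\in\cW$ equal to $G+\Psi$ on $Z$:
\begin{enumerate}
\item exactly $J$ orbits of $\widetilde G$ of period $n$ meet $B(p,R)$;
\item if an orbit of $\widetilde G$ of period $m\ne n$ meets $B(p,R)$, then $L^{mn}R\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be a unit vector fixed by $DG^n(p)$. Choose $v$ so that $DG^{n-1}(Gp)v$ is not in the image of $DG^n(p)-I$. By the implicit function theorem, the solutions $(x,\tau)$ of
\[
G^{n-1}(G(x)+\tau v)=x
\]
near $(p,0)$ form a curve $(x(s),\tau(s))$, parametrized by $s=\langle x-p,e\rangle$. Its derivative is Lipschitz, $x'(0)=e$ and $\tau'(0)=0$. Since $p$ is isolated in $\Fix(G^n)$, the function $\tau$ has a constant non-zero sign on each side of $0$.

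Choose $\psi$ supported in $[-\frac12,\frac12]$, with exactly $J$ zeros in the open interval, one of which is $0$. We require that near each endpoint $\psi$ have the sign opposite to that of $\tau$ on the same side. We also require that all the zeros be simple, except that $\psi(u)$ may be a non-zero multiple of $u^2$ near $0$. This exception makes the signs compatible with either parity of $J$. After multiplying $\psi$ by a small positive constant, we have $\|\Psi\|_{C^1}<\gamma$ for all $R\le1$.

For small $R$, a point of $B(p,R)$ does not return to this ball before time $n$. It is fixed by $\widetilde G^n$ if and only if it equals $x(s)$ for some $s$ with $\tau(s)v=\Psi(x(s))$. This forces $|s|<R/2$. With $s=Ru$, the equation becomes
\[
\psi(u)=\xi_R(u),\qquad \xi_R(u)=\frac{\tau(Ru)}{R\,\omega(|x(Ru)-p|^2/R^2)} .
\]
As $R\to0$, we have $\xi_R\to0$ in $C^1[-\frac12,\frac12]$, and $|\xi_R(u)|\le CRu^2$. So there is exactly one solution near each of the $J$ zeros of $\psi$. There is none near the endpoints, where the two sides have opposite signs, and none elsewhere. This proves (1).

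For (2), take $\rho$ and $\psi$ so small that the first $n$ iterates of $B(p,\rho)$ lie in $Z$, and that on this ball $D\widetilde G^n$ is very close to $DG^n(p)$. We show that a periodic orbit $(y_i)$ of $\widetilde G^n$ contained in $B(p,\rho)$ is a fixed point.

Suppose it is not, and consider the non-zero vectors $w_i=y_{i+1}-y_i$. Split them into stable, central and unstable components for $DG^n(p)$, measured in adapted norms. If the unstable component of some $w_i$ is the largest, it remains the largest and grows geometrically in forward time. The same holds for the stable component in backward time. Both contradict periodicity. Hence the central component is always the largest, and it keeps its sign. This is impossible, because the $w_i$ add up to zero.

Now let $x\in B(p,R)$ have period $m$, with $L^{mn}R<\rho$. Its $\widetilde G^n$-orbit lies in $B(p,\rho)$, so $\widetilde G^n(x)=x$ and $m=n$.
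\end{proof}

\subsection{Proof of Theorem \ref{real}}\label{s:real}
Take $F_0$ and the orbits $O_n$ from Lemma \ref{base}, and let $B$ be the number of pieces of $F_0$. Put $\sigma_n=\lambda_n^{-1/n}$. Choose $n_0$ so large that $O_n$ is defined and $2L|\sigma_n-1|<\varepsilon$ for all $n$ in
\[
S=\{n\ge n_0:\ \kappa_i\mid n\text{ for some }i\}.
\]
All the maps below belong to $\cW$ and agree with $F_0$ on every $O_n$.

\emph{First modification.} We define sets $Z_n=\bigcup_{p\in O_n}B(p,r_n)$ by induction on $n\in S$. Let $d_n\in(0,1)$ be smaller than the distance between any two points of $O_n$. Let it also be smaller than the distances from $O_n$ to $\partial V$, to $\bigcup_{j\ne n}O_j$ and to $\bigcup_{j<n}Z_j$. Put $T_n=3^Nn^2$, and choose $r_n$ so that
\[
4\sqrt N\,L^{T_n}r_n<d_n .
\]
The orbit of a point of $Z_n$ then follows $O_n$, within distance $d_n/4$, for $T_n$ steps forward and, as long as it is defined, for $T_n$ steps backward. In particular,
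\begin{equation}\label{short}
\text{no point of $Z_n$ has period less than $n$.}
\end{equation}
Cut $Z_n$ by a grid of side $r_n$. This gives at most $3^Nn$ cells, each contained in a single ball. Thus the family $(Z_n)$, with the numbers $T_n$, satisfies the hypothesis of Lemma \ref{itin}.

Define
\[
F_1(x)=F_0(x)+\sum_{n\in S}(\sigma_n-1)\sum_{p\in O_n}\omega(|x-p|^2/r_n^2)\,DF_0(p)(x-p).
\]
The $n$-th term is supported in $Z_n$ and has $C^1$ norm at most $2L|\sigma_n-1|$, which tends to $0$. Hence $F_1$ is $C^1$ and $\|F_1-F_0\|_{C^1}<\varepsilon$. At $O_n$ we have $DF_1^n=\lambda_n^{-1}DF_0^n$. This matrix has the simple eigenvalue $1$ and no other eigenvalue of modulus $1$.

\emph{Second modification.} By induction on $n\in S$ we add terms $\Psi_n$ of the form given in Lemma \ref{add}. The term $\Psi_n$ is supported in a ball $Z_n'=B(p_n,R_n)\subset Z_n$ with $p_n\in O_n$, and $\|\Psi_n\|_{C^1}<2^{-n}\varepsilon$. At the same time we choose a grid on $Z_n'$ and a number $T_n'$. We require the following, for the current map and all later ones:
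\begin{enumerate}
\item[(i)] on each cell of $Z_n'$, the term $\Psi_n$ is given by at most two polynomials, of degree at most $7$;
\item[(ii)] the family $(Z_n')$, with the numbers $T_n'$, satisfies the hypothesis of Lemma \ref{itin};
\item[(iii)] an orbit of period $m\ne n$ meets $Z_n'$ only if $m\ge T_n'$.
\end{enumerate}

Suppose this has been done for all indices smaller than $n$, and let $G=F_1+\sum_{j<n}\Psi_j$. We estimate $o_n(G)$. A point of period $n$ has two itineraries of length $n$, one for $(Z_j)$ and one for $(Z_j')_{j<n}$. By \eqref{short}, the first cell of the former can be chosen in at most $3^Nn^2$ ways. By (iii), the first cell of the latter can be chosen in at most $n$ ways. Either itinerary may also be entirely blank.

Once both itineraries are known, $G$ agrees at each of the $n$ steps with one of at most $2B$ known elements of $\cP_D$. Lemmas \ref{bezout} and \ref{itin} give
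\begin{equation}\label{bound}
o_n(G)\le(1+3^Nn^2)(1+n)\,A^{2n}(2B)^nD^{Nn}\le K^n .
\end{equation}
The integer $K$ depends only on $N$, $L$, $B$ and $D$. In particular, it does not depend on the sequence $(b_j)$.

By \eqref{short}, only finitely many pieces are involved in orbits of period at most $n$, so $\Fix(G^n)$ is finite. Apply Lemma \ref{add} at $p_n$, with $Z=Z_n$, $\gamma=2^{-n}\varepsilon$ and
\[
J=b_n-o_n(G)+1\ge1 .
\]
The function $\psi$ is fixed before the radius $R_n$. So there is $\theta_n>0$, independent of $R_n$, such that a grid of side $\theta_nR_n$ satisfies (i). Put $T_n'=\sum_{j\le n}(2/\theta_j+2)^N$, where the sum is over $j\in S$.

Now take $R_n<r_n$ so small that Lemma \ref{add} applies, that $O_n$ is the only $G$-orbit of period $n$ meeting $Z_n'$, and that
\[
L^{T_n'}R_n<d_n,\qquad L^{nT_n'}R_n<\rho .
\]
These two inequalities give (ii) and (iii). The orbits that miss $Z_n'$ are unchanged, so $o_n(G+\Psi_n)=b_n$. This completes the induction.

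\emph{The limit.} The map $F_\infty=F_1+\sum_{n\in S}\Psi_n$ belongs to $\cW$. By \eqref{short}, its orbits of period at most $n$ avoid $\bigcup_{j>n}Z_j$ and coincide with those of $F_1+\sum_{j\le n}\Psi_j$. There are finitely many of them by Lemma \ref{bezout}, and $o_n(F_\infty)=b_n$ for $n\in S$. \qed

\section{Tame diffeomorphisms}

We begin with the definition and with the known results that will be used.

\begin{definition}
An open set $\cT\subset\Diff^1(M)$ is \emph{tame} if all diffeomorphisms in some residual subset of $\cT$ have finitely many chain recurrence classes.
\end{definition}

For example, the set of robustly transitive diffeomorphisms is tame. The \emph{stable index} of a hyperbolic periodic orbit is the dimension of its stable manifold. Two such orbits form a \emph{cycle} if the unstable manifold of each meets the stable manifold of the other. A homoclinic class is \emph{trivial} if it consists of one periodic orbit.

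\begin{theorem}\label{generic}
Every $f$ in a residual subset of $\Diff^1(M)$ is Kupka--Smale, and each of its isolated chain recurrence classes $H$ has the following properties.
\begin{enumerate}
\item \textup{\cite{BC}} The class $H$ contains periodic orbits and is the homoclinic class of each of them.
\item \textup{\cite{ABCDW}} The stable indices of these orbits form an interval of integers. If two of the orbits have different stable indices, then their continuations form a cycle for some diffeomorphism arbitrarily close to $f$.
\item \textup{\cite{AC}} For some $k\ge1$, the class $H$ is the disjoint union of $k$ cyclically permuted compact sets, on each of which $f^k$ is topologically mixing. Moreover, $W^u(f^kp)$ meets $W^s(p)$ for every periodic point $p\in H$.
\end{enumerate}
\end{theorem}

We call $k$ the \emph{period} of $H$. By (3), if $H$ is non-trivial, then each of its periodic orbits has a transverse homoclinic orbit of length $k$.

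\begin{theorem}[\cite{Go}]\label{tangency}
Suppose that the homoclinic class of a saddle $Q$ is non-trivial and has no dominated splitting $E\oplus E'$ with $\dim E$ equal to the stable index of $Q$. Then an arbitrarily $C^1$-small perturbation creates a homoclinic tangency of $Q$.
\end{theorem}

We also use Franks' lemma \cite{Fr}. It says that a small change of the derivative on a finite set can be realized by a $C^1$-small perturbation, with bounds that do not depend on the set and are locally uniform in the diffeomorphism. The perturbation keeps the values of the map on the set and is supported arbitrarily near it. The new map may be taken linear, in charts, near each point of the set.

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a closed manifold and let $\cT\subset\Diff^1(M)$ be a tame open set. Then the diffeomorphisms with rational zeta function are dense in $\cT$.
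\end{theorem}

\section{Constructions needed in the proof of Theorem \ref{main}}

Let $\cR\subset\cT$ be a residual set of diffeomorphisms that have finitely many chain recurrence classes and satisfy Theorem \ref{generic}. Each class of such a diffeomorphism is an isolated invariant set.

\subsection{Choice of an open set}
The first lemma is a standard consequence of the results above (cf.\ \cite{Ab}).

\begin{lemma}\label{open}
Every non-empty open subset of $\cT$ contains a non-empty open set $\cU$ for which there are disjoint compact sets $U_1,\dots,U_s\subset M$ and integers $k_1,\dots,k_s$ such that:
\begin{enumerate}
\item for $g\in\cU$, each chain recurrence class lies in the interior of some $U_i$, and all periods of orbits in $U_i$ are multiples of $k_i$;
\item for $g\in\cU\cap\cR$, the set $U_i$ contains exactly one class, and its period is $k_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
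Let $f\in\cR$, and let the $U_i$ be small neighborhoods of its classes, whose periods are $k_i$. Property (1) holds near $f$ by the upper semicontinuity of chain recurrence and by the cyclic decomposition of the classes. Each $U_i$ contains a periodic orbit that persists, so the number of classes is lower semicontinuous on $\cR$.

By Baire's theorem this number is bounded on some non-empty relatively open subset of $\cR$ inside the given set. Choose $f$ where it attains its maximum on this subset. Then every nearby $g\in\cR$ has exactly one class in each $U_i$. The period of this class is a multiple of $k_i$, because the cyclic decomposition persists. It divides $k_i$, because a transverse intersection of $W^u(f^{k_i}p)$ and $W^s(p)$ persists.
\end{proof}

Let $\cB_i$ be the set of $g\in\cU$ for which there are $n\ge1$ and $x\in U_i\cap\Fix(g^n)$ such that $Dg^n(x)$ has the eigenvalue $1$. Let $\cA_i\subset\cB_i$ be defined in the same way, with $n$ an odd multiple of $k_i$.

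After shrinking $\cU$ finitely many times, we may assume that $\cU$ is connected and that each $\cA_i$ and each $\cB_i$ is either empty or dense in $\cU$. Put
\begin{equation}\label{kappa}
\kappa_i=\begin{cases}
k_i&\text{if $\cA_i$ is dense},\\
2k_i&\text{if $\cA_i$ is empty and $\cB_i$ is dense},\\
\infty&\text{if $\cB_i$ is empty}.
\end{cases}
\end{equation}
By convention, no positive integer is divisible by $\infty$.

For the rest of this section we fix $i$ and omit it from the notation. A periodic orbit in $U$ is called \emph{odd} if its period is an odd multiple of $k$.

\subsection{Periods divisible by $\kappa$}

\begin{lemma}\label{loops}
If $\kappa<\infty$, then for each $\delta>0$ the diffeomorphisms having a $\delta$-weak loop of step $\kappa$ in $U$ form an open and dense subset of $\cU$.
\end{lemma}

\begin{proof}
Only density needs a proof. Start from $g\in\cA$ if $\kappa=k$, and from $g\in\cB$ if $\kappa=2k$. Let $x$ and $n$ be as in the definition of this set.

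Make $g$ linear near the orbit of $x$. A small non-zero vector fixed by $Dg^n(x)$ then gives an orbit $P$ whose period $q$ divides $n$, and at which $Dg^q$ has the eigenvalue $1$. In a suitable basis,
\[
Dg^q=\begin{pmatrix}1&*\\0&C\end{pmatrix}.
\]
By Franks' lemma we may make $C$ hyperbolic, and then replace the entry $1$ by a number $\lambda<1$ very close to $1$. Now $P$ is hyperbolic, $\lambda$ is simple and exceeds the modulus of every other stable eigenvalue, and $\lambda^{-1/q}<1+\delta$. These conditions are open, so we may assume that $g\in\cR$.

The class of $g$ in $U$ is non-trivial. Indeed, otherwise nearby maps would have only one periodic orbit in $U$, a hyperbolic one, and $\cB$ would not be dense. So $P$ has a transverse homoclinic orbit $\Gamma$ of length $k$. The number $\gcd(q,2k)$ divides $2k$, and it equals $k$ when $n/k$ is odd. In both cases it divides $\kappa$.

It remains to obtain the domination. The spectral gap just below $\lambda$ defines two subspaces of complementary dimensions at a point $z\in\Gamma$. The forward orbit of $z$ determines a strong stable subspace $E^{ss}(z)$, and the backward orbit determines a center-unstable subspace $E^{cu}(z)$. A small change of the derivative at $g^{-1}(z)$ makes them transverse. They then extend to a dominated splitting over $P\cup\Gamma$, and we take $E^c=E^s\cap E^{cu}$.
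\end{proof}

\subsection{Periods not divisible by $\kappa$}
In the next two lemmas we assume that $\cA$ is empty. We fix $f\in\cU\cap\cR$ and denote its class in $U$ by $H$.

\begin{lemma}\label{split}
There is a dominated splitting
\[
T_HM=E^-\oplus E_1\oplus\dots\oplus E_l\oplus E^+,\qquad l\ge0,\quad \dim E_j=1,
\]
such that the stable indices of the periodic orbits in $H$ are exactly the integers from $\dim E^-$ to $\dim E^-+l$.
\end{lemma}

\begin{proof}
We may assume that $H$ is non-trivial. By Theorem \ref{generic}(2), it is enough to find, for each saddle $Q\subset H$, a dominated splitting whose first bundle has dimension equal to the stable index of $Q$. Suppose there is none.

Use Theorem \ref{tangency}, and then change the derivative slightly along the tangency. For any $\theta>0$ we obtain $g$, arbitrarily close to $f$, with a transverse homoclinic point $z$ of $Q$ at which the stable and unstable spaces make an angle less than $\theta$. The transverse homoclinic orbit $\Gamma$ of $Q$ of length $k$ persists for $g$.

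Consider periodic orbits that follow the orbit of $z$ once, follow $\Gamma$ at most once, and in between make many turns around $Q$. We can make them odd. If $Q$ is odd, we adjust the number of turns. Otherwise we choose whether or not to follow $\Gamma$. This gives points $x_j\to z$ on odd orbits of periods $n_j\to\infty$, all lying in one hyperbolic set.

Put $A_j=Dg^{n_j}(x_j)$. The maps $(I-A_j)^{-1}$ converge to the projection onto $E^s(z)$ along $E^u(z)$, whose norm is at least $1/\theta$. So for large $j$ there is a unit vector $v$ with $|v-A_jv|\le2\theta$. A change of the derivative of size $O(\theta)$, at one point of the orbit, makes $v$ a fixed vector. For small $\theta$, Franks' lemma gives an element of $\cA$, a contradiction.
\end{proof}

For $g$ close to $f$, this splitting continues to the chain recurrent set of $g$ in $U$. For a periodic orbit $P$, let $\lambda_j(P)$ be the eigenvalue of its return map along $E_j$.

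\begin{lemma}\label{sign}
We have $\lambda_j(P)<0$ for every odd orbit $P\subset H$ and every $j$. If $\cB$ is empty, then $l=0$.
\end{lemma}

\begin{proof}
Fix $j$, write $\lambda=\lambda_j$, and let $P\subset H$ be any periodic orbit. By Lemma \ref{split} there is an orbit $Q\subset H$ such that $\log|\lambda(P)|$ and $\log|\lambda(Q)|$ have opposite signs. The stable indices of $P$ and $Q$ differ, so they form a cycle for some $g$ close to $f$. Take $y\in W^u(Q)\cap W^s(P)$ and $z\in W^u(P)\cap W^s(Q)$.

By the inclination lemma, for all large $\alpha$ there is an orbit segment that starts near $y$, makes $\alpha$ turns around $P$ and ends near $z$. Likewise, for all large $\beta$ there is a segment from near $z$ to near $y$ that makes $\beta$ turns around $Q$. We join their endpoints by a perturbation supported in two fixed small balls about $y$ and $z$. Its $C^1$ size tends to $0$ as $\alpha,\beta\to\infty$.

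The result is an orbit $O$ of period $\alpha n_P+\beta n_Q+c$, where $n_P$ and $n_Q$ are the periods of $P$ and $Q$, and $c$ is a constant. By the continuity of $E_j$, there is a constant sign $\varsigma$ such that
\begin{equation}\label{cycle}
\lambda(O)=\varsigma\,\lambda(P)^\alpha\lambda(Q)^\beta\,e^{o(\alpha+\beta)} .
\end{equation}

We can let $\alpha,\beta\to\infty$, with prescribed parities, so that $\alpha\log|\lambda(P)|+\beta\log|\lambda(Q)|$ stays bounded. Multiplying the derivatives along $O$ by a positive scalar close to $1$, we then obtain from Franks' lemma a map in $\cU$ with $\lambda(O)=\pm1$. The sign is that of \eqref{cycle}. This map belongs to $\cB$, which proves the second assertion.

Suppose now that $P$ is odd and $\lambda(P)>0$. If $\varsigma=1$ or $\lambda(Q)<0$, choose the parity of $\beta$ so that \eqref{cycle} is positive. Then choose the parity of $\alpha$ so that $O$ is odd. This gives an element of $\cA$, a contradiction.

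In the remaining case, $\varsigma=-1$ and $\lambda(Q)>0$. Take $\beta$ much larger than $\alpha$. Then $\lambda(O)<0$, and $\log|\lambda(O)|$ has the same sign as $\log|\lambda(Q)|$. Perturb so that $O$ is hyperbolic and the map lies in $\cR$. By Lemma \ref{open}, the orbits $O$ and $P$ are in the same class. Repeating the argument with $O$ in place of $Q$, we are in the case already excluded.
\end{proof}

We now drop the assumption that $\cA$ is empty.

\begin{lemma}\label{rigid}
There is a rational sequence $(a_n)_n$ such that every $g\in\cU$ has exactly $a_n$ orbits of period $n$ in $U$, for each $n$ not divisible by $\kappa$.
\end{lemma}

\begin{proof}
If $\kappa=k$, take $a_n=0$. Otherwise $\cA$ is empty. Let $\kappa\nmid n$. For every $g\in\cU$, all fixed points of $g^n$ in $U$ are non-degenerate and lie in the interior of $U$. Their number is therefore constant on the connected set $\cU$, and we may compute it for $f$.

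For $x\in H\cap\Fix(f^n)$, the index $\ind(f^n,x)$ is the sign of $\det(I-Df^n(x))$. We factor this determinant along the splitting of Lemma \ref{split}.
\begin{itemize}
\item The factor from $E^-$ is positive, since all its eigenvalues have modulus less than $1$.
\item The factor from each $E_j$ is positive. Indeed, if $l\ge1$, then $\kappa=2k$ and $n$ is an odd multiple of $k$. So $x$ lies on an odd orbit, traversed an odd number of times, and Lemma \ref{sign} applies.
\item The factor from $E^+$ has sign $(-1)^u\epsilon_n(x)$. Here $u=\dim E^+$, and $\epsilon_n(x)$ is the sign of $\det Df^n(x)|_{E^+}$.
\end{itemize}
Hence $\epsilon_n(x)\ind(f^n,x)=(-1)^u$.

Extend $E^+$ continuously to a neighborhood of $H$, and pass to its orientation double cover (the trivial double cover if $u=0$). The derivative of $f$ defines a lift $\tilde f$ near the preimage $\widetilde H$ of $H$, and $\widetilde H$ is an isolated invariant set. Over $x$ there are $1+\epsilon_n(x)$ fixed points of $\tilde f^n$, each of index $\ind(f^n,x)$. Consequently,
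\begin{equation}\label{count}
\#\bigl(H\cap\Fix(f^n)\bigr)=(-1)^u\bigl(\ind(\tilde f^n,\widetilde H)-\ind(f^n,H)\bigr)\qquad\text{if }\kappa\nmid n .
\end{equation}

The right-hand side is defined for all $n$. Let $(a_n)_n$ be its sequence of Dold coefficients, which is rational by Theorem \ref{index}. If $\kappa\nmid n$, then \eqref{count} holds for every divisor of $n$. So $a_n$ is the number of orbits of period $n$ in $H$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Inside a given non-empty open subset of $\cT$, choose $\cU$, the sets $U_i$ and the numbers $\kappa_i$ as in Lemma \ref{open} and \eqref{kappa}. Let $I=\{i:\kappa_i<\infty\}$. Let $(a_n)_n$ be the sum, over all $i$, of the rational sequences given by Lemma \ref{rigid}. Then
\begin{equation}\label{outside}
o_n(g)=a_n\qquad\text{for all $g\in\cU$ and all $n$ divisible by no $\kappa_i$.}
\end{equation}
If $I$ is empty, every $g\in\cU$ has a rational zeta function, and we are done.

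Otherwise, fix any $f\in\cU$. By Lemma \ref{loops}, Theorem \ref{real} applies to $f$, $\cU$ and the numbers $\kappa_i$, $i\in I$. Let $K$ be the constant it provides. Choose an integer $E$ larger than $K$ and than $\limsup_n|a_n|^{1/n}$, and put
\[
a_n^*=a_n+\sum_{i\in I}e_n^{\kappa_i,E}.
\]
This is a rational sequence. By \eqref{necklace}, we have $a_n^*=a_n$ if $n$ is divisible by no $\kappa_i$, and $a_n^*\ge K^n$ for all other sufficiently large $n$.

Apply Theorem \ref{real} with $b_n=\max(K^n,a_n^*)$. The resulting $g\in\cU$ has finitely many periodic points of each period. Together with \eqref{outside}, the theorem gives $o_n(g)=a_n^*$ for all large $n$. Thus $(o_n(g))_n$ differs from a rational sequence in finitely many terms, and $\zeta_g$ is rational. \qed

\section{Final remarks}

Tameness was used only to produce weak loops and to count the orbits whose periods they do not control. A loop of step $1$ controls all large periods. So Theorem \ref{real} and \eqref{necklace} give the following statement, with no assumption on the rest of the dynamics.

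\begin{corollary}
Suppose that, for every $\delta>0$, the diffeomorphism $f$ is a $C^1$ limit of diffeomorphisms with a $\delta$-weak loop of step $1$. Then each neighborhood of $f$ contains, for every sufficiently large integer $E$, a diffeomorphism $g$ with
\[
\zeta_g(t)=\frac{1}{1-Et}\prod_{n=1}^{n_1}(1-t^n)^{m_n}
\]
for some $n_1$ and some integers $m_n$.
\end{corollary}

Our method needs finitely many progressions to account for all the periods that are not counted by indices. It therefore does not reach a diffeomorphism with infinitely many non-hyperbolic classes whose periods do not divide one another. This leaves the following part of Problem \ref{prob}.

\begin{problem}
Suppose that the generic element of an open subset of $\Diff^1(M)$ has infinitely many chain recurrence classes. Must this open set contain a diffeomorphism with rational zeta function?
\end{problem}

\end{document}
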